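# Smoothing maps into real algebraic sets without resolution of singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird and Ramras used resolution of singularities to prove that every continuous map from a closed manifold to a real algebraic set is homotopic, within the set, to a $C^\infty$ map. We give a short, self-contained proof by calculus and induction on the number of variables. It applies to all closed semialgebraic sets and also gives uniform approximation.

## 1. Introduction

A subset of $\mathbb R^n$ is *semialgebraic* if membership in it is determined by the signs of finitely many polynomials. Every real algebraic set is closed and semialgebraic.

**Theorem.** *Let $X\subset\mathbb R^n$ be a closed semialgebraic set, $M$ a smooth manifold, and $f:M\to X$ a continuous map with bounded image. Then $f$ is homotopic in $X$ to a map $g:M\to X$ that is $C^\infty$ as a map to $\mathbb R^n$. The homotopy can be chosen to stay uniformly as close to $f$ as desired.*

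The image is bounded whenever $M$ or $X$ is compact. So this contains the main theorem of Baird and Ramras in both of its forms [BR, Theorems 1.1 and 2.1].

**Previous results.** Baird and Ramras realize an algebraic set $X$ as the singular locus of another variety and apply Hironaka's theorem. They lift $f$, up to homotopy, to the exceptional divisor using Durfee's neighbourhoods of semialgebraic sets. They then construct compatible tubular neighbourhoods of the components of that divisor. Fernando and Ghiloni [FG] obtain $C^\infty$ approximation of proper maps into global analytic sets, again through resolution.

A second approach uses differentiable triangulations, constructed by Ohmoto and Shiota [OS] in class $C^1$ and by Pawłucki [P] in class $C^p$. Combined with [FG], it gives $C^p$ approximation for locally compact definable targets, for every *finite* $p$; see [C, Theorem 1.1]. Fernando, Ghiloni and Pawłucki [FGP] treat $C^\infty$ triangulations in low dimensions.

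**What is new.** The proof below uses no theorem of real algebraic geometry. In particular it needs no resolution, triangulation, stratification, neighbourhood retraction theorem, Łojasiewicz inequality or quantifier elimination. Its tools are Taylor's formula, the implicit function theorem, partitions of unity, and the fact that integral elements form a ring. To my knowledge it is the first proof of the Baird–Ramras theorem in all dimensions that avoids resolution. I also know of no earlier $C^\infty$ statement for arbitrary closed semialgebraic targets.

**The idea.** We construct, one coordinate at a time, a smooth map $\Phi:\mathbb R^n\to\mathbb R^n$ that has approximate right inverses and for which $\Phi^{-1}(X)$ is a union of faces of the unit grid. A neighbourhood of such a union can be pushed into it by smoothly rounding the coordinates. The map $\Phi$ interpolates between roots of polynomials, so the issue is to make these roots smooth. The model is $\sqrt{|x|}$, which becomes smooth after the substitution $x=\pm e^{-1/|u|}$. One inequality, (T1) below, carries this effect through the induction.

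**Borrowed ideas.** The induction follows the classical pattern of cylindrical decomposition. Its root functions are a variant of the virtual roots of González-Vega, Lombardi and Mahé [GLM]. Flat substitutions are familiar from mild parametrization [BN]. Lemma 1 uses the Newton polygon principle. Lemma 2 is an interpolation estimate of Landau–Kolmogorov type (compare [KS]), and rescaling as in Lemma 3 is standard in the study of roots [PR]. Finishing with a smooth weak retraction follows [BR].

## 2. Tame functions

Write $C_b^\infty$ for the smooth functions that are bounded together with each of their derivatives. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the given functions and on parameters such as $N$ or $\alpha$, but not on the points considered. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

All norms on the polynomials of degree at most $d$ are equivalent. After rescaling, this gives, for such a polynomial $q$ in one variable,
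$$
\max_{[a,y]}|q|\ \asymp\ \sum_{k=0}^d|q^{(k)}(a)|\,|y-a|^k. \tag{1}
$$
The constants depend only on $d$, and $[a,y]$ denotes the segment between $a$ and $y$, in either order.

A *cell* of $\mathbb R^n$ is a product of $n$ sets, each of the form $\{j\}$ or $(j,j+1)$ with $j\in\mathbb Z$.

**Definition.** A bounded continuous function $F:\mathbb R^n\to\mathbb R$ is *tame* if

* **(T1)** for every $N\ge1$, we have $|F(v)|\lesssim |F(u)|+|u-v|^N$ for all $u,v$;
* **(T2)** on each cell, $F$ is identically zero or nowhere zero.

Since $F$ is bounded, (T1) need only be checked for $0<|u-v|\le1$. The following closure properties are immediate. Constants are tame. If $F$ and $G$ are tame, so are
$$
FG,\qquad |F|+|G|,\qquad \min(|F|,|G|),
$$
and so is every continuous $H$ with $|H|\asymp|F|$. A tame function of some of the coordinates is tame as a function of all of them.

Let $\theta(t)=e^{-1/t}$ for $t>0$ and $\theta(t)=0$ for $t\le0$. It is tame, because $\theta(t)^{1/N}=\theta(Nt)$ is Lipschitz. Put
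$$
\lambda(t)=\frac{\theta(t)}{\theta(t)+\theta(1-t)}.
$$
This is a nondecreasing $C_b^\infty$ function, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Since $\lambda\asymp\theta$ and $1-\lambda(t)=\lambda(1-t)$, the functions $\lambda(t-j)$ and $1-\lambda(t-j)$ are tame for every $j\in\mathbb Z$.

**Lemma 1.** *If $w$ is continuous and $\sum_{j=0}^D c_jw^j=0$, where $c_D=1$ and all $c_j$ are tame, then $w$ is tame.*

*Proof.* The function $w$ is bounded because the $c_j$ are. On a given cell, let $c_k$ be the first coefficient that is not identically zero. It is nowhere zero there, and $w^k(c_k+c_{k+1}w+\cdots)=0$. The second factor is nonzero near any zero of $w$. So the zero set of $w$ is open and closed in the cell, which proves (T2).

For (T1), fix $u,v$ with $0<|u-v|\le1$. Put $\delta=|u-v|^N$ and $\gamma_j=|c_j(u)|+\delta^D$. By (T1) with exponent $ND$,
$$
|c_j(x)|+\delta^D\asymp\gamma_j\qquad\text{for }x\in[u,v].
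$$
Consider a point $x\in[u,v]$ where $z=|w(x)|\ge\delta$. Let $\mu$ be the largest of the terms $|c_j(x)|z^j$. By the equation, the second largest is at least $\mu/D$. Also $\delta^Dz^j\le z^D\le\mu$ for all $j$. The indices $i\ne j$ of the two largest terms therefore satisfy
$$
\gamma_iz^i\asymp\mu\asymp\gamma_jz^j .
$$
So $\log z$ lies within a bounded distance of one of the numbers $\log(\gamma_i/\gamma_j)/(j-i)$. There are at most $D^2$ such numbers, and they do not depend on $x$. Hence the possible values of $\log z$ lie in a set whose measure is bounded independently of $u,v$.

If $|w(v)|>\max(|w(u)|,\delta)$, then by continuity $z$ takes every value between these two numbers. Their ratio is therefore bounded, which proves (T1). ∎

**Lemma 2.** *If $F\in C_b^\infty$ is tame, then $|\partial^\alpha F|\lesssim|F|^{1-\kappa}$ for every multi-index $\alpha$ and every $\kappa\in(0,1)$.*

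*Proof.* Choose an integer $N>|\alpha|/\kappa$. By (T1) and Taylor's formula, the Taylor polynomial of $F$ at $u$ of degree $N-1$ is $O(|F(u)|+\tau^N)$ on the ball of radius $\tau$ about $u$. Equivalence of norms on polynomials gives
$$
\tau^{|\alpha|}\,|\partial^\alpha F(u)|\lesssim|F(u)|+\tau^N\qquad(\tau>0).
$$
Let $\tau\downarrow|F(u)|^{1/N}$. Then $|\partial^\alpha F(u)|\lesssim|F(u)|^{1-|\alpha|/N}\lesssim|F(u)|^{1-\kappa}$. ∎

For a polynomial $P(u,y)$ in $y$, primes and superscripts $(k)$ denote $y$-derivatives.

**Lemma 3.** *Let $P(u,y)$ have degree $d\ge1$ in $y$, coefficients in $C_b^\infty$, and a nonzero constant leading coefficient. Let $a\le r\le b$ be functions of $u$, with $a,b\in C_b^\infty$. Suppose that:*

1. *the functions $r-a$, $b-r$, $P^{(k)}(u,a(u))$ and $P^{(k)}(u,b(u))$ are tame for all $k\geq 0$;*
2. *whenever $a(u)<r(u)<b(u)$, we have $P(u,r(u))=0$, and $|P'(u,\cdot)|$ is positive and monotone on $(a(u),b(u))$.*

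*Then $r\in C_b^\infty$.*

*Proof.* The function $r$ is continuous. By the implicit function theorem it is smooth on the open set $U=\{a<r<b\}$.

The function $b-a=(b-r)+(r-a)$ is tame, so Lemma 2 gives
$$
|\partial^\alpha(b-a)|\lesssim(b-a)^{1/2}. \tag{2}
$$
We may therefore consistently define $r_\alpha$ to be $\partial^\alpha r$ on $U$, $\partial^\alpha a$ where $r=a$, and $\partial^\alpha b$ where $r=b$. We claim that
$$
|r_\alpha-\partial^\alpha c|\lesssim|r-c|^{1/2}\qquad\text{for both }c=a\text{ and }c=b. \tag{3}
$$

This claim implies the lemma. Indeed, if $r(u)=c(u)$, then (3) and (T1) for $r-c$ give $r_\alpha(v)=\partial^\alpha c(v)+O(|v-u|^2)$. Hence $r_\alpha$ is differentiable everywhere, with $\partial_ir_\alpha=r_{\alpha+e_i}$. It is bounded by (3).

It suffices to prove (3) at each point $u$ for the endpoint $c$ nearer to $r(u)$, since (2) then gives it for the other endpoint. We may assume $u\in U$ and $|\alpha|\ge1$. Put
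$$
\rho=|r(u)-c(u)|,\qquad \mu=\rho\,|P'(u,r(u))|,\qquad B_k(v)=P^{(k)}(v,c(v))/k!.
$$

The two intervals of length $\rho$ adjacent to $r(u)$ lie in $[a(u),b(u)]$. By monotonicity, $|P'(u,\cdot)|\le\mu/\rho$ on one of them. By (1), centred at $r(u)$, it is $O(\mu/\rho)$ on both. As $P(u,r(u))=0$, we get $|P(u,\cdot)|\lesssim\mu$ on $[c(u),r(u)]$. Applying (1) at $c(u)$ gives
$$
|B_k(u)|\,\rho^k\lesssim\mu. \tag{4}
$$
Since $B_d$ is a nonzero constant and all the data are bounded, $\rho^d\lesssim\mu\lesssim1$. Set $\kappa=1/(2d|\alpha|)$. Lemma 2 and (4) give, for each $\beta$,
$$
|\partial^\beta B_k(u)|\,\rho^k\lesssim\mu^{1-\kappa}. \tag{5}
$$

Now rescale. Near $\xi=0$, the function $T(\xi)=\rho^{-1}(r-c)(u+\mu^\kappa\xi)$ solves $G(\xi,T(\xi))=0$, where
$$
G(\xi,T)=\mu^{-1}\sum_{k=0}^dB_k(u+\mu^\kappa\xi)\,\rho^k\,T^k .
$$
We have $T(0)=\pm1$, and $|\partial_TG|=1$ at $(0,T(0))$. Each partial derivative of $G$ at this point is $O(1)$: use (5) if it involves $\xi$, and (4) otherwise. By implicit differentiation, $\partial^\alpha T(0)$ is a universal polynomial in these derivatives and $1/\partial_TG$, so it too is $O(1)$. Therefore
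$$
|\partial^\alpha(r-c)(u)|\lesssim\rho\,\mu^{-\kappa|\alpha|}\lesssim\rho^{1-d\kappa|\alpha|}=\rho^{1/2},
$$
which proves (3). ∎

## 3. Pulling polynomials back to the grid

**Proposition.** *Let $\mathcal P$ be a finite set of polynomials on $\mathbb R^n$, and let $L\subset\mathbb R^n$ be compact. There is a $C_b^\infty$ map $\Phi:\mathbb R^n\to\mathbb R^n$ such that:*

* **(a)** *$p\circ\Phi$ is tame for every $p\in\mathcal P$;*
* **(b)** *there are maps $s_\varepsilon:\mathbb R^n\to\mathbb R^n$ for $\varepsilon>0$, jointly smooth in $\varepsilon$ and the point, and a constant $C$ with*
$$
|s_\varepsilon(x)|\le C,\qquad|\Phi(s_\varepsilon(x))-x|\le C\varepsilon\qquad(x\in L,\ \varepsilon>0).
$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write points as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$, and discard the zero polynomial.

The statement is invariant under linear changes of coordinates in the target of $\Phi$. Choose the $y$-axis in a direction where none of the top-degree homogeneous parts of the members of $\mathcal P$ vanishes. Each member then has a nonzero constant leading coefficient in $y$. Add all their nonzero $y$-derivatives to $\mathcal P$. Choose a compact set $L'$ and $R>0$ with $L\subset L'\times[-R,R]$.

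**Step 1: continuous root functions.** We build a weakly increasing list of continuous functions of $x$, starting with the constants $-R,R$. Treat the nonconstant members of $\mathcal P$ in order of increasing degree in $y$. To treat $p$, insert between each two consecutive entries $a\le b$ the function
$$
r(x)=\text{the point of }[a(x),b(x)]\text{ at which }|p(x,\cdot)|\text{ is least}.
$$

We maintain the property that no polynomial already treated has a zero strictly between consecutive entries. When $p$ is treated, $p'$ thus has no zero in $(a(x),b(x))$, and $p''$ either has no zero there or is identically zero. So $p$ is strictly monotone on this interval, and $|p'|$ is positive and monotone.

It follows that $r(x)$ is unique. It is the zero of $p(x,\cdot)$ in $[a(x),b(x)]$ if there is one, and an endpoint otherwise. Hence the property is maintained. The function $r$ is continuous, because it is bounded and a limit of minimizers is a minimizer.

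Let $-R=a_0\le\dots\le a_m=R$ be the final list. For every $p\in\mathcal P$, the function $|p(x,\cdot)|$ is monotone between consecutive entries. So for $|y|\le R$, the maximum of $|p(x,\cdot)|$ on $[a_i(x),y]$ equals $|p(x,y)|$ for one of the two entries adjacent to $y$. For every other $i$ it is at least $|p(x,y)|$. By (1),
$$
|p(x,y)|\asymp\min_i\sum_k|p^{(k)}(x,a_i(x))|\,|y-a_i(x)|^k\qquad(|y|\le R). \tag{6}
$$

**Step 2: making the root functions smooth.** Each $a_i$ is a root of $(y^2-R^2)\prod_{p\in\mathcal P}p(x,y)$, so it is integral over $\mathbb R[x]$. Integral elements form a ring. Hence each of the finitely many continuous functions
$$
a_i(x)-a_j(x),\qquad p(x,a_i(x))\quad(p\in\mathcal P) \tag{7}
$$
satisfies a monic equation with coefficients in $\mathbb R[x]$.

Apply the induction hypothesis to all these coefficients and to $L'$. This gives a map $\Psi:\mathbb R^{n-1}\to\mathbb R^{n-1}$ with approximate right inverses $s'_\varepsilon$. By Lemma 1, the functions (7) become tame when composed with $\Psi$.

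Put $A_i=a_i\circ\Psi$. Then every $A_i$ lies in $C_b^\infty$. This is clear for the constants $\pm R$. For the other entries it follows, in their order of insertion, from Lemma 3 with $P(u,y)=p(\Psi(u),y)$. The first hypothesis of that lemma has just been checked, and the second was checked in Step 1.

**Step 3: interpolation.** Define $\Phi(u,t)=(\Psi(u),Y(u,t))$, where
$$
Y(u,t)=-R+\sum_{j=0}^{m-1}\lambda(t-j)\,\bigl(A_{j+1}(u)-A_j(u)\bigr).
$$
Then $\Phi\in C_b^\infty$. The function $Y$ is nondecreasing in $t$, equals $-R$ for $t\le0$, and equals $R$ for $t\ge m$. For each $i$,
$$
Y-A_i=\sum_{j\ge i}\lambda(t-j)(A_{j+1}-A_j)-\sum_{j<i}\bigl(1-\lambda(t-j)\bigr)(A_{j+1}-A_j).
$$
Both sums have nonnegative tame terms. The first vanishes for $t\le i$ and the second for $t\ge i$. So $|Y-A_i|$ is the sum of the two, and is tame. By (6),
$$
|p\circ\Phi|\asymp\min_i\sum_k|p^{(k)}(\Psi,A_i)|\,|Y-A_i|^k .
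$$
The right side is tame by the closure properties. This proves (a).

For (b), set $s_\varepsilon(x,y)=(s'_\varepsilon(x),t)$, where $t$ is the unique solution of
$$
Y(s'_\varepsilon(x),t)+\varepsilon t=y .
$$
The left side has $t$-derivative at least $\varepsilon$, so $t$ exists and depends smoothly on $(\varepsilon,x,y)$. If $|y|\le R$, then $0\le t\le m$, and hence $|Y(s'_\varepsilon(x),t)-y|\le m\varepsilon$. Together with the bounds for $s'_\varepsilon$, this proves (b). ∎

## 4. Proof of the theorem

We may assume $M\neq\emptyset$, and we use the maximum norm on $\mathbb R^n$. Apply the Proposition to polynomials defining $X$ and to the compact set $L=\overline{f(M)}\subset X$. By (T2) and continuity, each $p\circ\Phi$ has constant sign on each cell. So the closed set $K=\Phi^{-1}(X)$ is a union of cells.

For $0<\delta<1/4$, define a smooth rounding function by
$$
\sigma_\delta(t)=j+(t-j)\,\lambda\!\left(\frac{|t-j|}{\delta}-1\right)\qquad\bigl(j\in\mathbb Z,\ |t-j|\le\tfrac12\bigr).
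$$
It is nondecreasing, equals $j$ on $[j-\delta,j+\delta]$, moves points by at most $2\delta$, and depends continuously on $\delta$. Let it act on $\mathbb R^n$ coordinatewise. It sends every point within $\delta$ of a cell into the closure of that cell. Hence
$$
\operatorname{dist}(u,K)<\delta\quad\Longrightarrow\quad\sigma_\delta(u)\in K. \tag{8}
$$

By (b), the points $s_\varepsilon(x)$ with $x\in L$ stay bounded, and all their limit points as $\varepsilon\to0$ lie in $\Phi^{-1}(L)\subset K$. Therefore the continuous function
$$
\delta(\varepsilon)=\varepsilon+\max_{x\in L}\operatorname{dist}(s_\varepsilon(x),K)
$$
tends to $0$ with $\varepsilon$. For small $\varepsilon>0$, consider the smooth map
$$
h_\varepsilon=\Phi\circ\sigma_{\delta(\varepsilon)}\circ s_\varepsilon:\mathbb R^n\to\mathbb R^n.
$$
By (8), it sends the open neighbourhood
$$
V_\varepsilon=\{x:\operatorname{dist}(s_\varepsilon(x),K)<\delta(\varepsilon)\}
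$$
of $L$ into $X$. Since $\Phi$ is Lipschitz, (b) shows that $h_\varepsilon\to\mathrm{id}$ uniformly on $L$. Put $h_0=\mathrm{id}$ and fix a small $\varepsilon_0>0$. The maps $h_\varepsilon\circ f$, for $0\le\varepsilon\le\varepsilon_0$, form a homotopy in $X$ from $f$ to $h_{\varepsilon_0}\circ f$.

Using a partition of unity, choose a smooth map $f_1:M\to\mathbb R^n$ uniformly so close to $f$ that the segments joining corresponding values lie in $V_{\varepsilon_0}$. This is possible because $L$ is compact. Then
$$
h_{\varepsilon_0}\circ\bigl((1-t)f+tf_1\bigr),\qquad0\le t\le1,
$$
is a homotopy in $X$ from $h_{\varepsilon_0}\circ f$ to the $C^\infty$ map $g=h_{\varepsilon_0}\circ f_1$. Choosing first $\varepsilon_0$ and then $\sup|f_1-f|$ small keeps both homotopies as close to $f$ as desired. ∎
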